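# OBSTACLES TO INTEGRABILITY AS LOGARITHMS IN THE DECAY OF PERTURBED BURGERS WAVES

Claude

*Autonomous unpublished manuscript*

ABSTRACT

For localized waves of a perturbed Burgers equation, corrections that depend explicitly on time and position absorb the obstacles to integrability in every order. We determine their asymptotic effect: the long-time expansion is free of logarithms if and only if no obstacle arises in any order. The logarithms caused by the first obstacle are given in closed form, determine that obstacle, and appear within a number of terms linear in its order. For second-order parabolic equations, the expansions are proved to describe all small solutions with Gaussian decay. Among second-order viscous conservation laws, only those with the Taylor series of the Burgers or Fokas–Yortsos equation escape the logarithms.

---

The Normal Form (NF) method seeks a Near-Identity Transformation (NIT) that turns a perturbed integrable equation into a combination of symmetries of the unperturbed one [1,2]. The terms that resist are called *obstacles to integrability*. For the Burgers equation, an obstacle appears already in first order [3,4]. Veksler and Zarmi [5,6] proposed to absorb obstacles in corrections with explicit dependence on $t$ and $x$. In [5] they found the asymptotic effect of the first-order Burgers obstacle on two fronts, and pointed out that the interpretation of such effects depends on the expansion algorithm. This leaves open whether every obstacle, of whatever order, leaves a mark on solutions that no algorithm can remove.

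A separate literature deals with localized solutions, which approach a self-similar diffusion wave [7]. Kato [8] showed that a cubic flux produces a correction of size $t^{-1}\log t$. The same term was found for KdV–Burgers equations [9,10], and logarithms have also been studied in several space dimensions [11]. These results concern the leading logarithms of particular equations. To our knowledge, they have not been related to obstacles, even in first order.

We show that the two phenomena coincide, in all orders and for an arbitrary perturbation. That resonances produce logarithms is the classical Poincaré–Dulac mechanism. The point to be proved is that every obstacle excites a resonance. This is not automatic: an obstacle may vanish on the self-similar wave, and terms of even degree are non-resonant at leading order in the amplitude. We use similarity variables as in [12], the Cole–Hopf conjugation of the linearized equation as in [13], and the Gel'fand–Dikii symbols as in [14].

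Consider the equation

$$w_t=S_2[w]+\sum_{n\ge1}\varepsilon^nF_n[w],\qquad S_2[w]=2ww_x+w_{xx}.\tag{1}$$

Give $\partial_x^jw$ the weight $j+1$, and let $\mathcal A_j$ be the space of real differential polynomials of weight $j$. Each $F_n$ is an arbitrary element of $\mathcal A_{n+3}$. The symmetries of $S_2$ are $S_j=\partial_xG_j$, where $G_j[v]=(\partial_x+v)^j1$. The NF and the NIT are

$$v_t=\mathcal N[v]\equiv S_2[v]+\sum_{j\ge1}\varepsilon^j\omega_jS_{j+2}[v],\qquad w=v+\sum_{j\ge1}\varepsilon^jv^{(j)}[v].\tag{2}$$

The term $v^{(j)}$ has weight $j+1$. It is built from $v$ by linear combinations, products, differentiation and the operation $(A,B)\mapsto A\,\partial_x^{-1}B$, where $\partial_x^{-1}=\int_{-\infty}^x$ has weight $-1$. These transformations form a group. A NIT is *local* if it does not contain $\partial_x^{-1}$. Eq. (1) is *integrable through order $n$* if some NIT takes it to a NF up to $O(\varepsilon^{n+1})$.

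The part $P_d$ of degree $d$ of a differential polynomial $P$ has a unique symmetric *symbol* $\hat P_d(z_1,\dots,z_d)$, defined by

$$P_d[w]=\hat P_d(\partial_{x_1},\dots,\partial_{x_d})\,w(x_1)\cdots w(x_d)\big|_{x_i=x}.$$

Write symbols as polynomials in the elementary symmetric functions $e_1,\dots,e_d$. Let $\mathcal O_n\subset\mathcal A_{n+3}$ consist of the elements that have no terms of degree 1 or 2 and whose symbols do not contain $e_2$. If $p$ is the partition function, then $\dim\mathcal A_j=p(j)$. In each degree $d\ge2$, multiplication by $e_2$ embeds $\mathcal A_{n+1}$ in $\mathcal A_{n+3}$, and for $d=2$ the cokernel is one-dimensional. Hence

$$\dim\mathcal O_n=p(n+3)-p(n+1)-1.\tag{3}$$

**Localized waves.** Put $\xi=x/\sqrt t$ and $s=\log t$. Let $g=(4\pi t)^{-1/2}e^{-x^2/4t}$, and write $\partial_x^jg=t^{-(j+1)/2}g_j(\xi)$. Let $X^r$ be the space with norm

$$\|y\|_r^2=\sum_{j\le r}\int|\partial_\xi^jy|^2e^{\xi^2/4}d\xi,$$

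and let $X=\bigcap_rX^r$. The Hermite functions $g_j$ form an orthogonal basis of $X^0$. For $y=\sum c_j(y)g_j$, one has $c_0(y)=\int y$ and

$$\mathcal Lg_j=-\tfrac j2\,g_j,\quad \mathcal L\equiv\partial_\xi^2+\tfrac12\xi\partial_\xi+\tfrac12,\qquad \|y\|_r^2\asymp\sum_j(1+j)^r c_j(y)^2\|g_j\|_0^2.\tag{4}$$

Also $\sup|e^{\xi^2/8}y|\le C\|y\|_1$, so $X$ is closed under the operations allowed in a NIT.

The single localized wave of mass $M$ is $t^{-1/2}U(\xi)$, where

$$U=\mu g_0/\tau_0,\qquad \tau_0=1+\mu\,\partial_\xi^{-1}g_0,\qquad \mu=e^M-1.\tag{5}$$

Following the proposal of [5], we let the corrections depend explicitly on $t$ and $x$. A *long-time series* is a formal solution of Eq. (1) of the form

$$w=\sum_{m\ge0}t^{-(m+1)/2}W_m(\xi,s),\qquad W_0=U,\tag{6}$$

with each $W_m$ a polynomial in $s$ with coefficients in $X$. Substitution gives

$$\left(\partial_s-\tfrac m2-\mathcal L_U\right)W_m=Z_m,\qquad \mathcal L_Uy=\mathcal Ly+2(Uy)_\xi,\tag{7}$$

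where $Z_m$ is known from $W_0,\dots,W_{m-1}$. The operator

$$\mathcal Cy=\partial_\xi\left(\tau_0\,\partial_\xi^{-1}y\right)\tag{8}$$

is an automorphism of each $X^r$. Its inverse is obtained by replacing $\tau_0$ with $1/\tau_0$. Since $\tau_0''+\frac12\xi\tau_0'=0$, one has $\mathcal C\mathcal L_U=\mathcal L\mathcal C$.

In the $g_j$-component of $\mathcal CW_m$, Eq. (7) therefore involves only the operator $\partial_s+(j-m)/2$. This is invertible on polynomials for $j\ne m$. For $j=m$ it leaves one constant of integration, $a_m=c_m(\mathcal CW_m|_{s=0})$.

Thus long-time series exist to all orders, whatever the obstacles, and are labelled by $(M,a_1,a_2,\dots)$. By induction, $W_m$ is a polynomial in $\varepsilon,a_1,\dots,a_m$, homogeneous of weight $m$ when $\varepsilon$ has weight 1 and $a_j$ has weight $j$. It is continuous in $M$ and vanishes when $M$ and all the $a_j$ do. Let $w^{\log}$ be the part of Eq. (6) that contains positive powers of $s$.

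At $\varepsilon=0$, the Cole–Hopf transformation shows that the long-time series are exactly

$$u=\psi/\tau,\qquad \psi=\sum_{j\ge0}b_j\partial_x^jg,\qquad \tau=1+\partial_x^{-1}\psi,\qquad b_0=\mu.\tag{9}$$

Here $b_j-a_j$ is a polynomial in $a_1,\dots,a_{j-1}$ for $j\ge1$. We can now state the main results.

**Theorem 1.** *Eq. (1) is integrable through order $n$ if and only if $w^{\log}=O(\varepsilon^{n+1})$ for every long-time series. For a fixed $\varepsilon\ne0$, all long-time series are free of logarithms if and only if Eq. (1) is integrable through every order.*

**Theorem 2.** *Let Eq. (1) be integrable through order $n-1$ but not through order $n$.*

*i) There is exactly one $R\in\mathcal O_n$, the obstacle, for which some NIT gives*

$$v_t=\mathcal N[v]+\varepsilon^nR[v]+O(\varepsilon^{n+1}).\tag{10}$$

*It is nonzero. With $u=w|_{\varepsilon=0}$ written as in Eq. (9),*

$$w^{\log}=\varepsilon^n\log t\;\partial_x\Big(\frac1\tau\sum_{m\ge n}\Lambda_m\,\partial_x^{m-1}g\Big)+O(\varepsilon^{n+1}),\tag{11}$$

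*where*

$$\Lambda_m=c_m(f_m),\qquad f\equiv\partial_x\left(\tau\,\partial_x^{-1}R[u]\right)=\sum_{m\ge n}t^{-(m+3)/2}f_m(\xi).\tag{12}$$

*The coefficients $\Lambda_m$, as functions of the $b_j$, determine $R$.*

*ii) Let $d$ be the lowest degree present in $R$, and put*

$$m_*=\begin{cases}2n+3-d\ \ (\le 2n),& d\text{ odd},\\ 2n+3d+6\ \ (\le5n+15),& d\text{ even}.\end{cases}\tag{13}$$

*Fix $\varepsilon\ne0$. No $W_m$ with $m<n$ contains a logarithm. For every $M$ outside a discrete set, some $W_m$ with $m\le m_*$ contains one, unless $(a_1,\dots,a_{m_*})$ lies in a proper algebraic subset.*

*iii) The bound for odd $d$ is asymptotically sharp. There is a constant $C$ such that, for all large $n$, some such equation with odd $d$ has no logarithm in any $W_m$ with $m\le2n-C\sqrt n\log n$.*

**Reduction to the first obstacle.** To keep the equation local during the reduction, we compare it with an auxiliary family of integrable equations. Integrable deformations of the Burgers equation were found in [15,16] to carry a free function. The following realization of that freedom serves here only as a tool.

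Let $\nu(k)=1+\sum_{j\ge1}\varepsilon^j\nu_jk^j$ and $\omega(k)=k^2+\sum_{j\ge1}\varepsilon^j\omega_jk^{j+2}$. Define a linear map $P(k)\mapsto\langle P\rangle$, with values in series of differential polynomials in $w$, by

$$\langle1\rangle=1,\qquad \partial_x\langle P\rangle=\langle(k-w\nu)P\rangle.\tag{14}$$

This determines $\langle k^j\rangle$ by induction, first on the power of $\varepsilon$ and then on $j$. At $\varepsilon=0$ it gives $G_j[w]$. The auxiliary equation is

$$w_t=\partial_xV,\qquad V=\langle\omega\rangle/\langle\nu\rangle,\tag{15}$$

and it has the form of Eq. (1).

Along Eq. (15), put $\Delta(P)=\partial_t\langle P\rangle-\langle(\omega-V\nu)P\rangle$. Then $\Delta(1)=0$. Differentiating and using Eq. (14) gives

$$\partial_x\Delta(P)=\Delta\big((k-w\nu)P\big)-(w_t-V_x)\langle\nu P\rangle=\Delta(kP)-w\Delta(\nu P).$$

The same induction yields $\Delta=0$, that is,

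$$\partial_t\langle P\rangle=\langle(\omega-V\nu)P\rangle.\tag{16}$$

Let $q=\partial_x^{-1}w$, so that $q_t=V$, and set

$$\theta=\langle e^{q\nu}\rangle=e^q\sum_{l\ge0}\frac{q^l}{l!}\langle(\nu-1)^l\rangle.\tag{17}$$

By Eqs. (14) and (16), $\partial_x^j\theta=\langle k^je^{q\nu}\rangle$ and $\theta_t=\omega(\partial_x)\theta$. Hence $v=\partial_x\log\theta=w+O(\varepsilon)$ obeys the NF. Its $\varepsilon^j$ coefficient is a polynomial in $q$ with coefficients in $\mathcal A_{j+1}$, so this is a NIT. Eq. (15) is therefore integrable through every order.

The parameters $\omega_n$ and $\nu_n$ first enter Eq. (15) in order $\varepsilon^n$. By Eq. (14), $\nu_n$ contributes $wG_n$ to $\langle k\rangle$, $w_xG_n+2wG_{n+1}$ to $\langle k^2\rangle$, and $G_n$ to $\langle\nu\rangle$. The two parameters thus enter through

$$\omega_nS_{n+2}+\nu_nY_n,\qquad Y_n=\partial_x\left(2wG_{n+1}-w^2G_n\right).\tag{18}$$

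The polynomial $Y_n$ has no linear term, and its quadratic symbol is $(z_1+z_2)(z_1^n+z_2^n)$.

Suppose that a local NIT has made Eq. (1) agree with Eq. (15) through order $n-1$, and consider their difference in order $n$. Choose $\omega_n$ to remove its linear term. Choose $\nu_n$ to make its quadratic symbol vanish at $z_2=0$. That symbol is then divisible by $e_2=z_1z_2$.

A substitution $w\to w+\varepsilon^n\phi[w]$, with $\phi\in\mathcal A_{n+1}$ of degree $d\ge2$, changes the difference by the Lie bracket $[S_2,\phi]$. Its part of degree $d$ has the symbol

$$\Big(e_1^2-\sum z_i^2\Big)\hat\phi=2e_2\hat\phi,$$

and the rest has degree $d+1$. Taking $d=2,3,\dots$ in turn, we reduce the difference to an element $R\in\mathcal O_n$.

If $R=0$, Eq. (1) is integrable through order $n$ and we go on to order $n+1$. If $R\ne0$, we stop and apply the NIT of Eq. (17), which produces Eq. (10).

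**The effect of an obstacle.** Assume that some NIT gives Eq. (10), with $R\in\mathcal A_{n+3}$ possibly zero. We derive Eq. (11).

Apply that NIT to a long-time series, and set

$$\Psi=\exp\Big(-t\sum_{j\ge1}\varepsilon^j\omega_j\partial_x^{j+2}\Big)\,\partial_x\exp\left(\partial_x^{-1}v\right).$$

This is a series of the form $\sum t^{-(m+1)/2}\Psi_m(\xi,s)$, because $t\partial_x^{j+2}=t^{-j/2}\partial_\xi^{j+2}$. The identity $e^{\partial_x^{-1}v}G_j[v]=\partial_x^je^{\partial_x^{-1}v}$ turns Eq. (10) into

$$\Psi_t-\Psi_{xx}=\varepsilon^nf+O(\varepsilon^{n+1}),\tag{19}$$

with $f$ as in Eq. (12). Modulo $\varepsilon^{n+1}$, we get $(\partial_s-\frac m2-\mathcal L)\Psi_m=\varepsilon^nf_m$, where $f_m=0$ for $m<n$. By Eq. (4), $\Psi_m$ equals $\varepsilon^ns\Lambda_mg_m$ plus a term independent of $s$.

The map from $\Psi$ back to $w$ contains no time derivative and sends series without logarithms to series without logarithms. At $\varepsilon=0$ its linearization at $\psi$ is $y\mapsto\partial_x(\tau^{-1}\partial_x^{-1}y)$. This proves Eq. (11).

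Each $\Lambda_m$ is linear in $R$ and analytic in $\mu>-1$. It is a polynomial of weight $m-n$ in $b_1,b_2,\dots$, where $b_j$ has weight $j$.

**Every obstacle is resonant.** We now prove the central fact: *if $0\ne R\in\mathcal O_n$, then $\Lambda_{m_*}$ is not identically zero.*

For a polynomial $P(z_1,\dots,z_r)$, write

$$\{P\}=P(\partial_{x_1},\dots,\partial_{x_r})\,g(x_1,t)\cdots g(x_r,t)\big|_{x_i=x}.$$

If $P$ is homogeneous of degree $N$, then $\{P\}=t^{-(m+3)/2}y(\xi)$ with $m=N+r-3$. Let $\Sigma_r$ be the real sphere $\sum z_i=\sum z_i^2=1$. Its center is $\mathbf 1/r$, where $\mathbf 1=(1,\dots,1)$, and its radius is $\varrho=(1-1/r)^{1/2}$. We claim that

$$c_m(y)=C_r\cdot\big(\text{mean of }P\text{ over }\Sigma_r\big),\qquad C_r\ne0,\qquad r\ge3\text{ odd}.\tag{20}$$

Indeed, the Fourier transform of $y$ satisfies $e^{\eta^2}\tilde y(\eta)=\sum_jc_j(y)(i\eta)^j$. The convolution theorem gives

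$$e^{\eta^2}\tilde y(\eta)=C\,i^Ne^{\varrho^2\eta^2}\int_{\zeta\perp\mathbf 1}P\left(\tfrac\eta r\mathbf 1+\zeta\right)e^{-|\zeta|^2}d\zeta,$$

with $C>0$ depending only on $r$. The mean of $P(\frac\eta r\mathbf 1+\zeta)$ over the directions of $\zeta$ has the form $\sum_lP_l\,\eta^{N-2l}|\zeta|^{2l}$. With $h=(r-3)/2$, the integral is a positive constant times $\sum_lP_l\,(l+h)!\,\eta^{N-2l}$.

In the coefficient of $\eta^m=\eta^{N+2h}$, the exponential supplies the factor $\varrho^{2(l+h)}/(l+h)!$. The factorials cancel and leave $\varrho^{2h}\sum_lP_l\varrho^{2l}$, which proves Eq. (20). For even $r$, $c_m(y)=0$ by parity.

We also need the fact that a homogeneous polynomial vanishing on $\Sigma_d$ is divisible by $e_2$. In the same coordinates, $2e_2=\varrho^2\eta^2-|\zeta|^2$. Division by $e_2$ leaves a remainder that is linear in $\eta$ and vanishes at both points $\eta=\pm|\zeta|/\varrho$, so it is zero. For $d\ge3$ the form $e_2$ is irreducible. By the definition of $\mathcal O_n$, it does not divide $\hat R_d$.

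Consider first **odd $d$**. Expand $f$ in powers of all the $b_j$, including $\mu$. The lowest term is

$$R_d[\psi]=\{\hat R_d\,\beta(z_1)\cdots\beta(z_d)\},\qquad \beta(z)=\sum_jb_jz^j.$$

The coefficients of the monomials in the $b_j$ in $\beta(z_1)\cdots\beta(z_d)$ are the monomial symmetric polynomials. So if $\Lambda_m\equiv0$, Eq. (20) shows that $\hat R_dQ$ has zero mean on $\Sigma_d$ for every homogeneous symmetric $Q$ of degree $m-n$. For $m=2n+3-d$ we may take $Q=\hat R_d$. Then $\hat R_d$ vanishes on $\Sigma_d$, a contradiction.

We turn to **even $d$**, where the lowest term gives no resonance. Put $r=d+1$ and $\mu=0$. Then $\tau=1+\sigma$ with $\sigma=\sum_jb_{j+1}\partial_x^jg$, and $u=\sigma_x-\sigma\sigma_x+\cdots$. The part of $f$ of degree $r$ in the $b_j$ is

$$\partial_x\left(\sigma\,\partial_x^{-1}R_d[\sigma_x]\right)-R_d'[\sigma_x](\sigma\sigma_x)+R_r[\sigma_x],\tag{21}$$

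where the prime denotes the Fréchet derivative. Put $A=z_1\cdots z_d\,\hat R_d$. As an expression in $\sigma$, Eq. (21) has the symbol

$$T=\frac1r\sum_i\frac{e_1}{e_1-z_i}A(z_{\hat\imath})-\frac1r\sum_{i<j}A(z_i+z_j,z_{\hat\imath\hat\jmath})+z_1\cdots z_r\hat R_r.\tag{22}$$

Here $z_{\hat\imath}$ denotes the variables other than $z_i$, and $z_{\hat\imath\hat\jmath}$ those other than $z_i,z_j$. The function $T$ is homogeneous of degree $n+3$.

Let $\Pi=\prod_i(e_1-z_i)$ and $Q=\Pi^2T$. Then $Q$ is a symmetric polynomial divisible by $\Pi$. As in the odd case, a linear combination of the coefficients of Eq. (21) in the $b_j$ replaces $\sigma(x_1)\cdots\sigma(x_r)$ by $Q$ acting on $g(x_1)\cdots g(x_r)$. Since $Q$ is divisible by $z_1+\dots+z_d$, the operator $\partial_x^{-1}$ in Eq. (21) then acts on an exact derivative. The combination is therefore

$$\{TQ\}=\{(\Pi T)^2\}.$$

The polynomial $(\Pi T)^2$ has degree $2(n+3+r)$, which corresponds to $m=2n+3+3r=m_*$. If $\Lambda_{m_*}\equiv0$, Eq. (20) forces $\Pi T$ to vanish on $\Sigma_r$.

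Now set $z_r=0$, which restricts $\Sigma_r$ to $\Sigma_d$. In Eq. (22), the first sum retains only the term $i=r$. The second retains only the $d$ pairs with $j=r$. The last term vanishes. Hence

$$\Pi T\big|_{z_r=0}=\frac{1-d}{r}\;\hat R_d\;e_1\prod_{i\le d}z_i(e_1-z_i).$$

This is not divisible by the irreducible form $e_2$, so it cannot vanish on $\Sigma_d$. The central fact is proved. In particular, no choice of the higher-degree part $R_r$ can cancel the resonance.

**Proof of Theorems 1 and 2.** If Eq. (1) is integrable through order $n$, Eq. (11) with $R=0$ gives $w^{\log}=O(\varepsilon^{n+1})$.

Otherwise the reduction stops in some order $n'\le n$ with $R\ne0$. Then $\Lambda_{m_*}$, as a polynomial in $b_1,b_2,\dots$, is nonzero for all $M$ outside a discrete set, by analyticity. Fix such an $M$, and let $m\le m_*$ be the first index with $\Lambda_m\not\equiv0$. By Eq. (11), the $\varepsilon^{n'}$ coefficient of the logarithmic part of $W_m$ is $s\Lambda_m\,\mathcal C^{-1}g_m\not\equiv0$.

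Different powers of $\varepsilon$ in $W_m$ multiply polynomials of different weights in the $a_j$, so they cannot cancel at a fixed $\varepsilon\ne0$. This proves Theorem 1.

Under the hypothesis of Theorem 2, it follows that $n'=n$. The $\Lambda_m$ can be read off from $w^{\log}$, and the linear map $R\mapsto(\Lambda_m)$ is injective on $\mathcal O_n$. This gives i). For $m<n$, $W_m$ has degree less than $n$ in $\varepsilon$, so it has no logarithm. Since $3\le d\le n+3$, this completes ii).

For iii), take $w_t=S_2+\varepsilon^n\partial_xJ$, with $J$ in the subspace $\mathcal O^{\rm odd}_{n-1}$ of elements that contain only odd degrees. Then $R=\partial_xJ\in\mathcal O_n$ and $f=\partial_x(\tau J[u])$. For $m<2n$, $W_m$ contains only $\varepsilon^0$ and $\varepsilon^n$, so Eq. (11) gives all its logarithms.

Fix $j<n$. There is no logarithm for $m\le n+j$ if, in $\tau J[u]$, every monomial in $b_1,b_2,\dots$ of weight at most $j$ has coefficient zero. There are at most $n\,p(j)$ such monomials.

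Now $\tau J[u]=\sum_c\tau^{1-c}J^{(c)}[\psi]$, where $J^{(c)}$ has degree $c$ and weight $n+2$. At $t=1$, the coefficient of a monomial with $l$ factors is therefore a constant linear combination of the functions

$$\xi^h g_0^c\,\mu^{c-l}\tau_0^{1-c},\qquad 0\le h\le2n,\quad 1\le c\le2n+1.$$

So at most $n(2n+1)^2p(j)$ linear conditions on $J$ suffice.

On the other hand, $\dim\mathcal O^{\rm odd}_{n-1}\ge\frac12\dim\mathcal O_{n-2}$. To see this, multiply the symbols of odd degree by $e_1$, or add a variable to those of even degree. Both maps are injective.

The number $p(N)-p(N-2)$ counts partitions with no part 2. It is nondecreasing in $N$, hence at least $p(N)/(N+1)$. By Eq. (3) and the Hardy–Ramanujan estimate $\log p(N)=\pi\sqrt{2N/3}+O(\log N)$ [17], the dimension exceeds the number of conditions for $j=\lfloor n-C\sqrt n\log n\rfloor$ with $C$ large. A nonzero $J$ therefore exists. ∎

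**True solutions.** Consider the parabolic equation

$$w_t=\Phi(w,w_x,w_{xx}),\tag{23}$$

where $\Phi$ is smooth near the origin and its Taylor series is $S_2[w]$ plus terms of weight at least 4. This is Eq. (1) with $\varepsilon=1$. Put $W(\xi,s)=t^{1/2}w$ and $W^{[m]}=\sum_{j\le m}e^{-js/2}W_j$.

**Theorem 3.** *Every initial value $w(\cdot,1)$ that is small enough in $X^3$ gives a global solution of Eq. (23). There is a long-time series such that*

$$\|W-W^{[m]}\|_3=o(t^{-m/2})\qquad\text{for every }m.\tag{24}$$

*For each $m$, all sufficiently small values of $(M,a_1,\dots,a_m)$ occur. Consequently, the expansions of all these solutions are free of logarithms if and only if Eq. (23) is integrable through every order.*

*Proof.* Eq. (23) becomes

$$W_s=\mathcal LW+N(W),\qquad N(W)=2WW_\xi+e^{-s/2}N_1(e^{-s/2},W,W_\xi,W_{\xi\xi}).\tag{25}$$

The function $N_1$ is smooth and vanishes to second order at $W=0$. For functions that are small in $X^3$,

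$$\|N_1(W)-N_1(\bar W)\|_2\le C\left(\|W\|_3+\|\bar W\|_3\right)\|W-\bar W\|_4+C\left(\|W\|_4+\|\bar W\|_4\right)\|W-\bar W\|_3.\tag{26}$$

To check this, write the difference as a sum of terms $B\,\partial_\xi^i(W-\bar W)$ with $i\le2$. The chain rule gives $\|B\|_{H^j}\le C(\|W\|_{j+2}+\|\bar W\|_{j+2})$ for $j=1,2$. Then use $\|By\|_2\le C(\|B\|_{H^1}\|y\|_2+\|B\|_{H^2}\|y\|_1)$. Similarly, $\|(y\bar y)_\xi\|_2\le C\|y\|_3\|\bar y\|_3$.

For $\kappa>0$ with $2\kappa$ not an integer, define on $s\ge s_0$

$$|y|_\kappa=\sup_s e^{\kappa s}\|y\|_3+\big\|e^{\kappa s}\|y\|_4\big\|_{L^2_s},\qquad [h]_\kappa=\big\|e^{\kappa s}\|h\|_2\big\|_{L^2_s}.$$

Solve $y_s=\mathcal Ly+h$ mode by mode. Integrate the modes $j<2\kappa$ from $s=\infty$ and the others from $s_0$, and call the result $\mathcal Gh$. After multiplication by $e^{\kappa s}$, each mode is a convolution with a one-sided exponential of rate $|j/2-\kappa|\ge c(1+j)$. Young's inequality and Eq. (4) give $|\mathcal Gh|_\kappa\le C[h]_\kappa$.

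Conjugating by $\mathcal C$, we find that any solution of $y_s=\mathcal L_Uy+h$ with $y(s_0)\in X^3$ and $[h]_\kappa<\infty$ has the form

$$y=\sum_{j<2\kappa}\zeta_je^{-js/2}\,\mathcal C^{-1}g_j+\bar y,\qquad |\bar y|_\kappa<\infty.\tag{27}$$

*Existence.* Take $\kappa=\frac14$ and $s_0=0$, and write $U_M$ for the profile of mass $M$. Given a small pair $(M,y)$, put $h=N(U_M+y)-2U_MU_M'$ and

$$M'=\int\big(W(0)-\mathcal Gh(0)\big)d\xi,\qquad y'=\mathcal Gh+e^{s\mathcal L}\big(W(0)-U_{M'}-\mathcal Gh(0)\big).$$

The last bracket has no $g_0$-component, so $|y'|_{1/4}$ is finite. By Eq. (26), $h$ is quadratically small in $(M,y)$ and has a small Lipschitz constant. Hence $(M,y)\mapsto(M',y')$ is a contraction of a small ball. Its fixed point gives the solution $W=U_M+y$.

*Expansion.* We show by induction that, for suitable $a_1,\dots,a_m$, $|W-W^{[m]}|_\kappa<\infty$ for all $\kappa<(m+1)/2$, with $s_0$ large. This implies Eq. (24).

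By Taylor's formula, the residual $\mathcal E_m=\mathcal LW^{[m]}+N(W^{[m]})-W^{[m]}_s$ is $O(s^Ce^{-(m+1)s/2})$ in $X^2$. The difference $y=W-W^{[m]}$ obeys $y_s=\mathcal L_Uy+h$, with

$$h=\mathcal E_m+2\big((W^{[m]}-U)y\big)_\xi+2yy_\xi+e^{-s/2}\big(N_1(W)-N_1(W^{[m]})\big).$$

For $m=0$, the bound $|y|_{1/4}<\infty$ gives $[h]_\kappa<\infty$ for $\kappa<\frac12$. In Eq. (27), $\zeta_0=0$ because $y$ decays, and the claim follows.

For $m\ge1$, begin with $a_m=0$. By induction, $|y|_\kappa<\infty$ for $\kappa<m/2$. Eq. (26) then gives $[h]_\kappa<\infty$ for $\kappa<(m+1)/2$. In Eq. (27), the known decay of $y$ forces $\zeta_j=0$ for $j<m$. Choosing $a_m=\zeta_m$ completes the step.

*Prescribed parameters.* Take $\kappa=\frac m2+\frac14$ and $s_0=0$. As $(M,a_1,\dots,a_m)\to0$, both $\sup_s\|W^{[m]}\|_4$ and $[\mathcal E_m]_\kappa$ tend to zero. The map

$$y\mapsto\mathcal G\big(\mathcal E_m+N(W^{[m]}+y)-N(W^{[m]})\big)$$

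is then a contraction of a small ball. It yields a solution $W=W^{[m]}+O(e^{-\kappa s})$ with small initial value. The pair $(M,W-U_M)$ is a fixed point of the first contraction, so this is one of the solutions found above.

The last assertion follows from Theorems 1 and 2 ii). ∎

**The first-order perturbation** studied in [4,5] is

$$F_1=3\alpha_1w^2w_x+3\alpha_2ww_{xx}+3\alpha_3w_x^2+\alpha_4w_{xxx}.\tag{28}$$

Here $Y_1=2ww_{xx}+2w_x^2+3w^2w_x$ and $[S_2,w^2]=2w_x^2+2w^2w_x$. The reduction leaves

$$R=\tfrac12\gamma\,(w^3)_x,\qquad \gamma=2\alpha_1-\alpha_2-2\alpha_3+\alpha_4,$$

where $\gamma$ is the coefficient of the canonical obstacle of [5]. Eq. (12) gives $\Lambda_1=\frac12\gamma\int\tau_0U^3d\xi$, so the logarithmic part of $W_1$ is

$$\tfrac12\,\varepsilon\gamma\Big(\int g_0U^2d\xi\Big)\,U'(\xi)\,\log t.\tag{29}$$

The obstacle makes the wave drift by a distance proportional to $\log t$.

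For $u_t+(\frac b2u^2+\frac c3u^3)_x+ku_{xxx}=u_{xx}$, the scaling $w=-bu/2$ gives

$$\gamma=-\frac8{b^2}\Big(\frac c3+\frac{b^2k}8\Big).$$

The bracket is the combination that controls the $t^{-1}\log t$ term in [8,10]. Those results thus detect exactly the first-order obstacle.

**Viscous conservation laws** are our second example:

$$w_t=\partial_x\big(\varphi(w)+D(w)w_x\big),\qquad \varphi=w^2+O(w^3),\quad D(0)=1,\tag{30}$$

with $\varphi$ and $D$ smooth. Put $\lambda=D'(0)/2$. For $\varepsilon=1$, $\nu=1+\lambda k$ and $\omega=k^2$, Eq. (14) gives

$$\langle k\rangle=\frac w{1-\lambda w},\qquad V=(\partial_x+w)\langle k\rangle.$$

Eq. (15) is then Eq. (30) with

$$\varphi=\frac{w^2}{1-\lambda w},\qquad D=\frac1{(1-\lambda w)^2}.\tag{31}$$

This is the Fokas–Yortsos equation [18], up to a Galilean transformation and scaling. It reduces to the Burgers equation at $\lambda=0$.

**Corollary.** *If $\varphi$ and $D$ have the Taylor series of Eq. (31), no small solution of Eq. (30) has a logarithm in its expansion. Otherwise, let $\beta_1w^nw_x+\beta_2w^{n+2}$ be the term of lowest weight by which the two fluxes differ. Then every sufficiently small solution of nonzero mass has its first logarithm exactly in the term $t^{-(n+1)/2}\log t$.*

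*Proof.* The first statement follows from Theorem 3.

For the second, Eq. (17) gives Eq. (10) with $R=\partial_xJ$ and $J=\beta_1w^nw_x+\beta_2w^{n+2}$. If $n=1$, then $\beta_1=0$ by the choice of $\lambda$. Write $c_{n-1}(y)=\int Hy\,d\xi$, where $H$ is a Hermite polynomial of degree $n-1$. Then $\Lambda_n=\int H\tau_0J[U]\,d\xi$.

Use $U'=-U^2-\frac12\xi U$, and integrate by parts with $\mu g_0\tau_0^{-n-1}=-\frac1n(\tau_0^{-n})'$. The result is

$$\Lambda_n=\frac{\mu^{n+1}}n\int\frac{\rho\,g_0^{n+1}}{\tau_0^{\,n}}\,d\xi,\qquad \rho=(\beta_2-\beta_1)H'-\tfrac12\big((n+1)\beta_2-\beta_1\big)\xi H.\tag{32}$$

The polynomial $\rho$ is not zero. For $n\ge2$ this is because $H'$ and $\xi H$ are independent. For $n=1$ it is because $\beta_1=0\ne\beta_2$.

Suppose that $\Lambda_n$ vanished for all $\mu$. Put $E=\partial_\xi^{-1}g_0\in(0,1)$ and expand $\tau_0^{-n}=(1+\mu E)^{-n}$. We would get $\int_0^1\rho\,g_0^nE^l\,dE=0$ for all $l\ge0$, and hence $\rho=0$ by the Weierstrass theorem.

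So the zeros of $\Lambda_n$ are isolated, and $\Lambda_n\ne0$ for small $M\ne0$. The mass is conserved, and Eq. (11) and Theorem 3 finish the proof. ∎

In summary, corrections with explicit dependence on $t$ and $x$ overcome every obstacle for localized Burgers waves, and the price is a logarithm. The logarithms belong to the solution itself, so no choice of expansion algorithm removes them. They are absent precisely when the equation is integrable through every order, and they identify the first obstacle completely. A high-order obstacle may stay hidden until nearly twice its own order, but never beyond the index $m_*$ of Eq. (13).

Two limitations remain. The bound in Eq. (13) is not claimed to be sharp for even $d$. For equations of order higher than two, Theorems 1 and 2 concern the formal long-time series, since Theorem 3 covers only the second-order parabolic case.
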